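\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\HH}{\ensuremath{\mathbb{H}}}
\newcommand{\g}[1]{\ensuremath{\mathfrak{#1}}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Coisotropic actions on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to orbit equivalence, all coisotropic actions of connected closed groups of isometries of $\C H^n$. They form two reductive and two parabolic families, described by linear representations of compact groups. We also determine the noncompact homogeneous Lagrangian submanifolds of $\C H^n$ in terms of compact ones, and we show that for $n\geq 11$ a coisotropic action need not be strongly visible.
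\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a K\"ahler manifold with complex structure $J$, and let $H$ be a connected closed group of holomorphic isometries of $M$. The action of $H$ is called coisotropic if $J\nu_p(H\cdot p)\subset T_p(H\cdot p)$ for all $p$ in a nonempty open set, where $\nu_p$ denotes the normal space. In other words, the tangent space of a generic orbit contains its symplectic complement. These are the multiplicity-free actions of Guillemin and Sternberg \cite{GS}. Two actions are orbit equivalent if an isometry carries the orbits of one onto the orbits of the other.

For compact groups much is known. The linear coisotropic actions were classified by Kac, Benson and Ratcliff, and Leahy \cite{Kac,BR,Le}. For irreducible Hermitian symmetric spaces of compact type see \cite{PT,BiG,Bi06}, and for compact groups acting on those of noncompact type see \cite{Bi04}. For noncompact groups only special classes have been studied: abelian groups on the ball \cite{QV}, homogeneous Lagrangian foliations of complex space forms \cite{DDH}, and certain nilpotent groups on Siegel domains \cite{Ar22,Ar24}. Here we solve the classification problem for arbitrary connected closed subgroups of $G=PU(1,n)$ acting on $\C H^n$, $n\geq2$. To our knowledge it had not been solved in this generality for any Hermitian symmetric space of noncompact type other than the disc.

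Let $V=\C^{n-1}$, with Hermitian product $\langle\cdot,\cdot\rangle$, inner product $(\cdot,\cdot)=\re\langle\cdot,\cdot\rangle$ and symplectic form $\Omega=\im\langle\cdot,\cdot\rangle$. We realize $\C H^n$ as the Siegel domain
\[
\{(z,\zeta)\in V\times\C:\rho(z,\zeta)>0\},\qquad \rho(z,\zeta)=\im\zeta-|z|^2 .
\]
The level sets of $\rho$ are the horospheres centered at a point $\infty$ of the ideal boundary. The stabilizer of $\infty$ has Lie algebra $\g{k}_0\oplus\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$, where $\g{k}_0=\g{u}(V)$, $\g{a}=\R B$, $\g{g}_\alpha=V$ and $\g{g}_{2\alpha}=\R Z$. A unitary module of a compact connected group is multiplicity-free if its polynomial ring contains each irreducible representation at most once. This includes the zero module.

Let $\g{r}\subset\g{u}(V)$ be a subalgebra. Write $V=V_0\oplus V'$, where $V_0$ is the subspace annihilated by $\g{r}$ and $V'=V_0^\perp$. A \emph{triple} $(\g{r},\g{w},\kappa)$ consists of $\g{r}$, an $\g{r}$-invariant real subspace $\g{w}\subset V$, and a linear map $\kappa\colon\g{r}\to V_0\cap\g{w}^\perp$ that vanishes on $[\g{r},\g{r}]$. We require that $\g{q}=\ker\kappa$ be the Lie algebra of a compact connected group $Q\subset U(V)$. A triple defines the subalgebra
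\[
\g{h}(\g{r},\g{w},\kappa)=\{Y+\kappa(Y):Y\in\g{r}\}\oplus\g{w}\oplus\g{g}_{2\alpha}.
\]
We have $\g{w}=\g{w}_0\oplus\g{w}'$ with $\g{w}_0\subset V_0$ and $\g{w}'\subset V'$. Let $\g{d}$ be the kernel of $\Omega|_{\g{w}'}$, and let $\g{v}$ be the orthogonal complement of $\g{d}$ in $V'\cap(\g{w}')^\Omega$. The form $\Omega$ is nondegenerate on $\g{v}$, so its polar decomposition makes $\g{v}$ a unitary $\g{r}$-module. Choose $\xi\in\g{d}$ on a principal orbit of the closure of the group generated by $\g{r}$, and denote stabilizers of $\xi$ by a subscript. We call the triple \emph{admissible} if
\begin{enumerate}[{\rm(A1)}]
\item $\g{v}$ is multiplicity-free for the identity component of $Q_\xi$, and
\item $\g{w}_0+\kappa(\g{r}_\xi)$ is a coisotropic subspace of $V_0$.
\end{enumerate}
Principal stabilizers are conjugate under a group that preserves all the data, so the choice of $\xi$ does not matter.

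\begin{maintheorem}
Each of the following subalgebras $\g{h}$ is the Lie algebra of a connected closed subgroup of $PU(1,n)$ that acts coisotropically on $\C H^n$.
\begin{enumerate}[{\rm(i)}]
\item Reductive actions. Here $\g{q}$ is the Lie algebra of a compact connected group $Q\subset U(n-k)$.
\begin{enumerate}[{\rm(a)}]
\item $\g{h}=\g{so}(1,k)\oplus\g{q}$, $0\leq k\leq n$, where $\C^{n-k}$ is multiplicity-free for $Q$; one orbit is a totally geodesic $\R H^k$.
\item $\g{h}=\g{su}(1,k)\oplus\g{q}$, $1\leq k\leq n$, where $\C^{n-k}$ is multiplicity-free for $U(1)\cdot Q$; one orbit is a totally geodesic $\C H^k$.
\end{enumerate}
\item Parabolic actions.
\begin{enumerate}[{\rm(a)}]
\item $\g{h}=\g{h}(\g{r},\g{w},\kappa)$, where the triple is admissible; the orbits lie in horospheres and are the preimages, under $(z,\zeta)\mapsto z$, of the orbits of a group of Euclidean motions of $V$.
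\item $\g{h}=\R(B+T)\oplus\g{h}(\g{q},\g{w},0)$, where $(\g{q},\g{w},0)$ is admissible and $T\in\g{k}_0$ commutes with $\g{q}$ and preserves $\g{w}$; the orbits are swept out from those of $\g{h}(\g{q},\g{w},0)$ by the flow of $B+T$.
\end{enumerate}
\end{enumerate}
Conversely, if a connected closed subgroup of $PU(1,n)$ acts coisotropically on $\C H^n$, then its action is orbit equivalent to one of these.
\end{maintheorem}

The multiplicity-free conditions can be read off from the tables in \cite{Kac,BR,Le}. Linear data cannot be avoided, since every orthogonal module $\g{w}$ of a compact group gives an admissible triple in $V=\g{w}\otimes\C$. Different entries may be orbit equivalent, and we do not determine these coincidences. For $n=2$ the list yields the transitive action and the nine polar actions found by Berndt and D\'{\i}az-Ramos \cite{BD}.

The proof also applies to a single Lagrangian orbit. Hashinaga and Kajigaya \cite{HK} classified the Lagrangian orbits of subgroups of the solvable Iwasawa group. These are the case $k=n-1$ of the next theorem, which places no restriction on the group.

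\begin{theorem}\label{T:lag}
Write $V=\C^k\oplus\C^{n-1-k}$, $0\leq k\leq n-1$, and let $L_0\subset\C^{n-1-k}$ be a Lagrangian orbit of a compact connected subgroup of $U(n-1-k)$, with $L_0=\{0\}$ if $k=n-1$. Then
\begin{enumerate}[{\rm(a)}]
\item $\{(z,\zeta):z\in\R^k\times L_0,\ \rho(z,\zeta)=1\}$, and
\item $\{(x+sv,\,s^2\zeta_0+i|x|^2):x\in\R^k,\ v\in L_0,\ s>0\}$, where $\im\zeta_0>|v|^2$ for $v\in L_0$,
\end{enumerate}
are Lagrangian orbits of connected closed subgroups of $PU(1,n)$. Every noncompact Lagrangian orbit of such a subgroup is congruent to one of them.
\end{theorem}

The compact orbit $L_0$ is a parameter here. Such orbits correspond to homogeneous Lagrangian submanifolds of complex projective spaces, for which see \cite{BG}.

Kobayashi \cite{Ko} introduced strongly visible actions as a complex-analytic counterpart of polar and coisotropic actions. Strong visibility requires, among other things, an antiholomorphic diffeomorphism of an invariant open set that preserves each orbit in that set. For compact groups acting on spherical varieties, and in particular on multiplicity-free modules, it always holds \cite{Ta}. For noncompact groups acting on the ball the analogous statement is false.

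\begin{theorem}\label{T:vis}
For every $n\geq11$ there is a connected closed subgroup $H\subset PU(1,n)$ that acts coisotropically on $\C H^n$ and has the following property: no antiholomorphic map $\sigma$ from a nonempty open subset of $\C H^n$ to $\C H^n$ satisfies $\sigma(p)\in H\cdot p$ for all $p$. In particular, the action is not strongly visible.
\end{theorem}

Section 2 fixes conventions, Section 3 proves the Main Theorem, and Section 4 proves the other two theorems. The strategy is taken from \cite{BD}: express the geometric condition through Lie brackets, separate the reductive case from the parabolic one, and in the latter conjugate by unipotent elements until the condition can be solved. It was carried out for polar actions on $\C H^n$ in \cite{DDK}. Our use of duality follows Kollross \cite{Kol}. Condition (A1) is familiar from the theory of Gelfand pairs \cite{Vi,Ya}, and the example in Theorem~\ref{T:vis} is modeled on the commutative spaces that are not weakly symmetric \cite{La,Ya}.

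\section{Preliminaries}

We take $\langle\cdot,\cdot\rangle$ to be linear in the first variable. For $Y\in\g{k}_0$, $U\in\g{g}_\alpha$ and $s,t\in\R$, the elements $\Exp(Y)$, $\Exp(sB)$ and $\Exp(U+tZ)$ send $(z,\zeta)$ to
\[
(e^Yz,\zeta),\qquad(e^sz,e^{2s}\zeta),\qquad(z+U,\ \zeta+t+2i\langle z,U\rangle+i|U|^2),
\]
respectively. Thus $\g{k}_0$ commutes with $B$ and $Z$, and
\[
[Y,U]=YU,\qquad[B,U]=U,\qquad[B,Z]=2Z,\qquad[U,U']=4\Omega(U,U')Z .
\]
Put $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, and let $K_0$, $A$, $N$ be the groups of $\g{k}_0$, $\g{a}$, $\g{n}$. The group $K_0N$ preserves $\rho$, and $A$ permutes the horospheres transitively. The quotient $(\g{k}_0\oplus\g{n})/\g{g}_{2\alpha}$ is the algebra $\g{u}(V)\ltimes V$ of unitary motions of $V$.

For $X\in\g{g}$ let $X^*$ be the induced vector field, and write $\g{h}\cdot p=\{X^*_p:X\in\g{h}\}$. The K\"ahler form is
\[
\omega=-i\partial\bar\partial\log\rho=\rho^{-1}\,i\partial\bar\partial|z|^2+\rho^{-2}\,i\partial\rho\wedge\bar\partial\rho .
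\]
On a horosphere the last term vanishes, so there $\omega$ is the pullback of a nonzero multiple of $\Omega$ under $(z,\zeta)\mapsto z$. In particular $(\R Z^*_p)^\omega$ is the tangent space of the horosphere through $p$.

The equivariant moment map $\mu\colon\C H^n\to\g{g}^*$, with components $\mu_X$, satisfies
\begin{equation}\label{E:bracket}
\omega(X^*,X'^*)=\mu_{[X,X']}\qquad(X,X'\in\g{g}).
\end{equation}
The function $\mu_Z=\frac12\omega(B^*,Z^*)$ has no zeros. At a point $(0,\zeta)$, which is fixed by $-1\in K_0$, the moment map vanishes on $\g{g}_\alpha$. Translating by $N$ we get
\begin{equation}\label{E:muU}
\mu_U(z,\zeta)=-4\Omega(z,U)\,\mu_Z(z,\zeta)\qquad(U\in\g{g}_\alpha).
\end{equation}
In the projective model of negative lines for a Hermitian form $b$ on $\C^{1,n}$, the value $\mu_X([x])$, $X\in\g{su}(1,n)$, is a fixed nonzero multiple of $\im b(Xx,x)/b(x,x)$. The group $U(n-k)$ acts on the last $n-k$ homogeneous coordinates.

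We quote two known results.

\begin{theorem}[{\cite{HW}}]\label{T:HW}
A compact connected subgroup of $U(W)$ acts coisotropically on $W$ if and only if $W$ is multiplicity-free.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.4.1]{CG}}]\label{T:CG}
Suppose that a connected Lie group of isometries of a real or complex hyperbolic space fixes no point of the space or of its ideal boundary, and preserves no proper totally geodesic submanifold. Then it is the identity component of the isometry group.
\end{theorem}

\section{Proof of the Main Theorem}

We begin with a numerical criterion. Let a Lie algebra $\g{h}$ act by analytic vector fields on a connected real analytic symplectic manifold of dimension $2m$. Let $\delta(p)$ be the dimension of $E_p=\g{h}\cdot p$, and let $\gamma(p)$ be the rank of the symplectic form on $E_p$.

\begin{proposition}\label{P:criterion}
The following are equivalent:
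\begin{enumerate}[{\rm(a)}]
\item $E_p$ is coisotropic for all $p$ in a nonempty open set;
\item $E_p$ is coisotropic for all $p$ in a dense set;
\item $\max\gamma=2\max\delta-2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\gamma(p)=\delta(p)-\dim(E_p\cap E_p^\omega)\geq2\delta(p)-2m$, with equality exactly when $E_p^\omega\subset E_p$. Both $\gamma$ and $\delta$ are ranks of matrices with analytic entries, so they attain their maxima on a common dense open set. The sets in (a) and (b) meet this set, which gives (c). Conversely, (c) says that $E_p$ is coisotropic on all of it.
\end{proof}

\begin{corollary}\label{C:central}
Let $H\subset G$ be connected and closed, let $X\in\g{g}$ commute with $\g{h}$, and let $H'$ be the closure of $H\Exp(\R X)$. If $H$ acts coisotropically, then $H'$ has the same orbits as $H$. Every Lagrangian orbit of $H$ is an orbit of $H'$.
\end{corollary}

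\begin{proof}
By \eqref{E:bracket} we have $X^*_p\in E_p^\omega$, so $X^*_p\in E_p$ whenever $E_p$ is coisotropic. Orbits of $H$ are closed, and the second claim follows. If the action is coisotropic, then $X^*$ annihilates every smooth invariant function on a dense set, hence everywhere. The action is proper, so these functions separate the orbits.
\end{proof}

\begin{lemma}\label{L:reduction}
Let $F\subset E$ be subspaces of a symplectic vector space. Then $E$ is coisotropic if and only if $(E\cap F^\omega)/(F\cap F^\omega)$ is coisotropic in $F^\omega/(F\cap F^\omega)$.
\end{lemma}

\begin{proof}
Since $E^\omega\subset F^\omega$, the symplectic complement of $E\cap F^\omega$ in $F^\omega$ is $(E^\omega+F)\cap F^\omega=E^\omega+(F\cap F^\omega)$. It lies in $E$ exactly when $E^\omega$ does.
\end{proof}

Let $H\subset G$ be connected and closed. Suppose first that $H$ fixes no point of the ideal boundary, and choose an invariant complete totally geodesic submanifold of minimal dimension. It is not a geodesic, because $H$ would fix its endpoints. So it is a point, an $\R H^k$ with $k\geq2$, or a $\C H^k$ with $k\geq1$. Up to conjugation its stabilizer has Lie algebra $\g{s}\oplus\g{u}(n-k)$, where $\g{s}$ is $\g{so}(1,0)=0$, $\g{so}(1,k)$ or $\g{su}(1,k)$. By Theorem~\ref{T:CG}, $\g{h}$ projects onto $\g{s}$. If $\g{s}\neq0$, then it is simple and noncompact, so it is not a quotient of a subalgebra of $\g{u}(n-k)$. Hence the ideal $\g{h}\cap\g{s}$ of $\g{s}$ is nonzero. In all cases we obtain
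\begin{equation}\label{E:reductive}
\g{h}=\g{s}\oplus\g{q},
\end{equation}
where $\g{q}$ is the Lie algebra of the compact group $H\cap U(n-k)$. The next result decides these cases. It includes $\g{s}=\g{so}(1,1)$, which will arise later.

\begin{proposition}\label{P:reductive}
Let $Q\subset U(n-k)$ be compact and connected. The action of $\g{so}(1,k)\oplus\g{q}$, $k\geq0$, is coisotropic if and only if $\C^{n-k}$ is multiplicity-free for $Q$. The action of $\g{su}(1,k)\oplus\g{q}$, $k\geq1$, is coisotropic if and only if $\C^{n-k}$ is multiplicity-free for $U(1)\cdot Q$.
\end{proposition}

\begin{proof}
Let $\g{h}$ be one of these algebras, and let $\g{h}_u$ be its compact dual, $\g{so}(k+1)\oplus\g{q}$ or $\g{su}(k+1)\oplus\g{q}$. The spaces $\C H^n$ and $\C P^n$ are the adjoint orbits, under $SU(1,n)$ and $SU(n+1)$, of a nonzero central element of $\g{s}(\g{u}(1)\oplus\g{u}(n))$. Both are totally real submanifolds of half the dimension in the connected $SL(n+1,\C)$-orbit $\mathcal{O}$ of that element.

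For $x\in\mathcal{O}$ consider the rank of $X\mapsto[X,x]$ and the rank of $(X,X')\mapsto\operatorname{tr}(x[X,X'])$ on $\g{h}\otimes\C=\g{h}_u\otimes\C$. These are ranks of holomorphic matrices. They restrict to $\delta$ and $\gamma$ for $\g{h}$ on $\C H^n$, and to $\delta$ and $\gamma$ for $\g{h}_u$ on $\C P^n$. A minor that vanishes on either submanifold vanishes on $\mathcal{O}$, so the maxima agree. By Proposition~\ref{P:criterion}, $\g{h}$ acts coisotropically if and only if $\g{h}_u$ does.

By Lemma~\ref{L:reduction}, with $F$ tangent to the Hopf circle, this is equivalent to $\g{u}(1)+\g{h}_u$ acting coisotropically on $\C^{n+1}$. By Theorem~\ref{T:HW} it means that, for every $d$, the space $S_d$ of homogeneous polynomials of degree $d$ on $\C^{k+1}\oplus\C^{n-k}$ is an $\g{h}_u$-module without multiplicities. Let $P_e$ denote the homogeneous polynomials of degree $e$ on $\C^{n-k}$.

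The spaces of homogeneous polynomials on $\C^{k+1}$ are irreducible and pairwise inequivalent for $SU(k+1)$, $k\geq1$. In this case the condition is therefore that no single $P_e$ has multiplicities, as claimed. For $\g{so}(1,0)\oplus\g{q}$ we have $S_d\cong\bigoplus_{e\leq d}P_e$, and the claim follows too.

For $SO(k+1)$, $k\geq1$, we have $S_d\cong\bigoplus_{j+2l+e=d}\mathcal{H}_j\otimes P_e$, where $\mathcal{H}_j$ denotes the harmonic polynomials of degree $j$. The sum $\bigoplus_j\mathcal{H}_j$ has no multiplicities. So the condition is that neither $\bigoplus_{e\text{ even}}P_e$ nor $\bigoplus_{e\text{ odd}}P_e$ has multiplicities. This forces $\bigoplus_eP_e$ to have none: if two independent homogeneous highest weight vectors had the same weight, so would their squares, which are independent and of even degree. The converse is clear.
\end{proof}

We now turn to groups that fix a boundary point, which we take to be $\infty$.

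\begin{lemma}\label{L:normal}
Let $H\subset K_0AN$ be connected and closed. After conjugation by an element of $N$ the following holds.
\begin{enumerate}[{\rm(a)}]
\item If $\g{g}_{2\alpha}\subset\g{h}\subset\g{k}_0\oplus\g{n}$, then $\g{h}=\g{h}(\g{r},\g{w},\kappa)$ for some triple.
\item If $\g{h}\not\subset\g{k}_0\oplus\g{n}$, then $\g{h}=\R(B+T)\oplus\g{q}\oplus\g{w}\oplus\g{z}$. Here $\g{q}$ is the Lie algebra of a compact connected group $Q\subset K_0$, the element $T\in\g{k}_0$ commutes with $\g{q}$, the subspace $\g{w}\subset V$ is invariant under $\g{q}$ and $T$, and $\g{z}\subset\g{g}_{2\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\g{e}=\g{h}/\g{g}_{2\alpha}\subset\g{u}(V)\ltimes V$ and $\g{w}=\g{e}\cap V$, and let $\g{r}$ be the projection of $\g{e}$ to $\g{u}(V)$. Then $\g{w}$ is $\g{r}$-invariant and $\g{e}=\{Y+c(Y):Y\in\g{r}\}\oplus\g{w}$, where $c\colon\g{r}\to\g{w}^\perp$ is linear and
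\[
c([Y,Y'])=Yc(Y')-Y'c(Y).
\]
Write $c=\kappa+c'$ according to $V=V_0\oplus V'$. Both components satisfy the same identity, so $\kappa$ vanishes on $[\g{r},\g{r}]$.

Let $(Y_a)$ be an orthonormal basis of $\g{r}$ for an invariant inner product. The operator $C=\sum Y_a^2$ commutes with $\g{r}$ and is negative definite on $V'$. Put $U=C^{-1}\sum Y_ac'(Y_a)$. For $Y\in\g{r}$ we have
\[
CYU=\sum_a\bigl([Y,Y_a]c'(Y_a)+Y_ac'([Y,Y_a])+Y_a^2c'(Y)\bigr)=Cc'(Y),
\]
because the first two sums cancel by invariance of the inner product. Thus $c'(Y)=YU$, and $\Ad(\Exp U)$ removes $c'$. After this conjugation $\ker\kappa$ is the Lie algebra of the compact group $H\cap K_0$.

(b) The algebra $\g{h}$ contains an element $B+T+U+tZ$ with $T\in\g{k}_0$ and $U\in V$. Conjugation by $\Exp((1+T)^{-1}U)$ turns it into some $B+T+t'Z$, and conjugation by $\Exp(t'Z/2)$ then turns it into $B+T$. The eigenvalues of $\ad(B+T)$ on $\g{k}_0\oplus\g{a}$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$ have real parts $0$, $1$ and $2$. Hence $\g{h}$ is the sum of its intersections with these three spaces. This gives the stated form with $\g{q}=\g{h}\cap\g{k}_0$. We may take $T$ orthogonal to $\g{q}$. Then $[T,\g{q}]$ is both contained in $\g{q}$ and orthogonal to it, so it is zero.
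\end{proof}

The map $\kappa$ couples rotations with translations. The next lemma shows how a coisotropic subspace separates them.

\begin{lemma}\label{L:split}
Let $(\g{r},\g{w},\kappa)$ be a triple, $\g{t}\subset\g{r}$ a subalgebra, and $v\in\g{v}$. Then
\[
E=\{Yv+\kappa(Y):Y\in\g{t}\}+\g{w}_0
\]
is coisotropic in $\g{v}\oplus V_0$ if and only if $(\g{t}\cap\g{q})v$ is coisotropic in $\g{v}$ and $\g{w}_0+\kappa(\g{t})$ is coisotropic in $V_0$. In that case $E$ is the direct sum of these two spaces.
\end{lemma}

\begin{proof}
The algebra $\g{t}$ is reductive and $[\g{t},\g{t}]\subset\g{q}$, so $\g{t}=(\g{t}\cap\g{q})+\g{c}$, where $\g{c}$ is the center of $\g{t}$. For $X\in\g{c}$ and $Y\in\g{t}$ we have
\[
\Omega(Xv,Yv)=-\Omega(YXv,v)=-\Omega(XYv,v)=\Omega(Yv,Xv),
\]
so $\Omega(Xv,Yv)=0$. Thus $Xv$ is $\Omega$-orthogonal to $E$ and to $(\g{t}\cap\g{q})v$. Moreover $E\cap\g{v}=(\g{t}\cap\g{q})v$, because $\kappa(\g{t})\perp\g{w}_0$. If either $E$ or $(\g{t}\cap\g{q})v$ is coisotropic, it follows that $\g{c}v\subset(\g{t}\cap\g{q})v$, and hence
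$E=(\g{t}\cap\g{q})v\oplus(\g{w}_0+\kappa(\g{t}))$. Such a sum is coisotropic exactly when both summands are.
\end{proof}

\begin{proposition}\label{P:triple}
The action of $\g{h}(\g{r},\g{w},\kappa)$ on $\C H^n$ is coisotropic if and only if the triple is admissible.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:reduction} at $p=(z,\zeta)$ with $F=\R Z^*_p$. It shows that the tangent space of the orbit is coisotropic if and only if
$E_z=\{Yz+\kappa(Y):Y\in\g{r}\}+\g{w}$ is coisotropic in $V$.

Let $\g{w}_s$ be the orthogonal complement of $\g{d}$ in $\g{w}'$. The space $J\g{d}$ is orthogonal to $\g{w}'$ and to $(\g{w}')^\Omega$. Hence the complex subspace $\g{d}\oplus J\g{d}$ is orthogonal, and so $\Omega$-orthogonal, to $\g{w}_s$ and $\g{v}$. The latter two are symplectic and $\Omega$-orthogonal to each other. Counting dimensions gives the $\g{r}$-invariant decompositions
\[
V=V_0\oplus\g{w}_s\oplus\g{d}\oplus J\g{d}\oplus\g{v},\qquad(\g{w}')^\Omega=V_0\oplus\g{d}\oplus\g{v}.
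\]
Write $z=z_0+x+J\xi+v$ with $z_0\in V_0$, $x\in\g{w}'$, $\xi\in\g{d}$ and $v\in\g{v}$. Then
\begin{equation}\label{E:tangent}
E_z=\{JY\xi+Yv+\kappa(Y):Y\in\g{r}\}+\g{w}_0+\g{w}' ,
\end{equation}
and therefore
\[
\bigl(E_z\cap(\g{w}')^\Omega\bigr)/\g{d}\cong\{Yv+\kappa(Y):Y\in\g{r}_\xi\}+\g{w}_0\subset\g{v}\oplus V_0 .
\]
We use Lemma~\ref{L:reduction} with $F=\g{w}'$ and then Lemma~\ref{L:split} with $\g{t}=\g{r}_\xi$. They show that $E_z$ is coisotropic if and only if $\g{q}_\xi v$ is coisotropic in $\g{v}$ and $\g{w}_0+\kappa(\g{r}_\xi)$ is coisotropic in $V_0$.

Suppose this holds for an open set of $z$. Then it holds for some principal $\xi$ and an open set of $v$, so the triple is admissible by Theorem~\ref{T:HW}. Conversely, suppose the triple is admissible. Then it holds for each principal $\xi$ and a dense set of $v$, hence for a dense set of $z$. Proposition~\ref{P:criterion} finishes the proof.
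\end{proof}

Assume now that $H\subset K_0AN$ acts coisotropically. By Lemma~\ref{L:normal} there are four cases.

\subsubsection*{Case 1: $\g{h}\subset\g{k}_0\oplus\g{n}$}\hfill

The element $Z$ commutes with $\g{h}$. By Corollary~\ref{C:central} we may assume $\g{g}_{2\alpha}\subset\g{h}$ without changing the orbits. Lemma~\ref{L:normal}(a) and Proposition~\ref{P:triple} then give (ii)(a).

\subsubsection*{Case 2: $\g{h}=\R(B+T)\oplus\g{q}\oplus\g{w}\oplus\g{g}_{2\alpha}$}\hfill

Put $\g{h}_1=\g{h}(\g{q},\g{w},0)$ and $F=\R Z^*_p$. Since $(B+T)^*$ is transversal to the horospheres, $(\g{h}\cdot p)\cap F^\omega=\g{h}_1\cdot p$. By Lemma~\ref{L:reduction}, $\g{h}\cdot p$ is coisotropic if and only if $\g{h}_1\cdot p$ is. So by Proposition~\ref{P:triple} the action of $\g{h}$ is coisotropic exactly when $(\g{q},\g{w},0)$ is admissible. This is (ii)(b).

\subsubsection*{Case 3: $\g{h}=\R(B+T)\oplus\g{q}$}\hfill

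The element $T$ commutes with $\g{h}$. By Corollary~\ref{C:central} we may replace $H$ by a closed subgroup of $K_0A$ with Lie algebra $\g{a}\oplus\g{q}'$, where $\g{q}'\subset\g{k}_0$. This algebra is conjugate to $\g{so}(1,1)\oplus\g{q}''$ with $\g{q}''\subset\g{u}(n-1)$. Proposition~\ref{P:reductive} gives (i)(a) with $k=1$.

\subsubsection*{Case 4: $\g{h}=\R(B+T)\oplus\g{q}\oplus\g{w}$ with $\g{w}\neq0$}\hfill

We show that this case does not occur. Since $Z\notin\g{h}$, the subspace $\g{w}$ is isotropic. By \eqref{E:muU} there is a point $p$ at which $\g{h}\cdot p$ is coisotropic and $\mu(p)|_{\g{w}}\neq0$. Define $\xi\in\g{w}$ by $(\xi,U)=\mu_U(p)$ for $U\in\g{w}$, and put
\[
X=Z+c\,\xi,\qquad c=-2\mu_Z(p)/|\xi|^2 .
\]
Then $[\g{w},X]=0$, and for $Y\in\g{q}$ we have
\[
\mu_{[Y,X]}(p)=c(\xi,Y\xi)=0,\qquad\mu_{[B+T,X]}(p)=2\mu_Z(p)+c(\xi,\xi+T\xi)=0 .
\]
By \eqref{E:bracket}, $X^*_p\in(\g{h}\cdot p)^\omega\subset\g{h}\cdot p$. Hence $Z^*_p\in\g{h}\cdot p$, and since $Z^*$ is tangent to the horospheres, $Z^*_p\in(\g{q}\oplus\g{w})\cdot p$.

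Let $x+Jy$, with $x,y\in\g{w}$, be the orthogonal projection of $z$ to $\g{w}\oplus J\g{w}$, and put $\eta=\re\zeta+2(x,y)$. For $U\in\g{w}$, the map $\Exp(U)$ adds $U$ to $x$ and $-2(y,U)$ to $\re\zeta$, so it preserves $\eta$. The group $Q$ preserves $\eta$ as well. But $Z^*\eta=1$, a contradiction.

\medskip
Together with \eqref{E:reductive} and Proposition~\ref{P:reductive}, these cases show that the list is complete. Propositions~\ref{P:reductive} and~\ref{P:triple} and Case 2 show that every listed action is coisotropic.

It remains to check that the listed groups are closed. In (i) the group is the product of a closed group and a compact one. In (ii)(a) let $\g{c}$ be a central complement of $\g{q}$ in $\g{r}$. The induced group of motions of $V$ consists of the maps $z\mapsto qe^Xz+\kappa(X)+U$, with $q\in Q$, $X\in\g{c}$ and $U\in\g{w}$. This parametrization is proper, because $Q$ is compact, $\kappa$ is injective on $\g{c}$, and $\kappa(\g{c})\perp\g{w}$. So that group is closed, and so is its preimage in $K_0N$. In (ii)(b) the group is $H_1\Exp(\R(B+T))$ with $H_1$ closed in $K_0N$. It is closed because $\Exp(\R(B+T))$ projects isomorphically onto $A$. This completes the proof of the Main Theorem.

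\section{Lagrangian orbits and visibility}

By \eqref{E:bracket}, an orbit $H\cdot p$ is isotropic if and only if $\mu(p)$ vanishes on $[\g{h},\g{h}]$.

\begin{proof}[Proof of Theorem~\ref{T:lag}]
Let $L_0$ be an orbit of the compact connected group $Q$. The set (a) is an orbit of $\g{q}\oplus\R^k\oplus\g{g}_{2\alpha}$. It is Lagrangian by the description of $\omega$ on horospheres. The set (b) is the orbit of $\g{a}\oplus\g{q}\oplus\R^k$ through a point $p=(v,\zeta_0)$ with $v\in L_0$, and it has dimension $n$. The derived algebra is $[\g{q},\g{q}]\oplus\R^k$. The functional $\mu(p)$ vanishes on the first summand because $L_0$ is isotropic, and on the second by \eqref{E:muU}. So (b) is Lagrangian.

Conversely, let $L=H\cdot p$ be a noncompact Lagrangian orbit. Suppose that $H$ fixes no boundary point. Then \eqref{E:reductive} holds with $\g{s}$ simple, and $\mu(p)$ vanishes on $\g{s}$. This excludes $\g{s}=\g{su}(1,k)$, which contains a conjugate of $Z$. So $\g{s}=\g{so}(1,k)$.

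Write $p=[x':x'']$ with $x'\in\C^{1,k}$. By the projective formula for $\mu$, the vanishing on $\g{so}(1,k)$ means $\re x'\wedge\im x'=0$. Hence $x'$ is a complex multiple of a real timelike vector, and $p$ is fixed by a maximal compact subgroup of $SO^0(1,k)$. If $S$ is a solvable Iwasawa subgroup of $SO^0(1,k)$, then $SQ$ is transitive on $L$ and fixes a boundary point. We may therefore assume $H\subset K_0AN$.

Suppose $\g{h}\subset\g{k}_0\oplus\g{n}$. By Corollary~\ref{C:central} and Lemma~\ref{L:normal}(a) we may take $\g{h}=\g{h}(\g{r},\g{w},\kappa)$. Then $L$ is the preimage in a horosphere of a closed Lagrangian orbit $L'\subset V$, whose tangent spaces are given by \eqref{E:tangent}. Since these are isotropic, $\g{w}'=\g{d}$ and $\Omega(JY\xi,\g{d})=0$ for all $Y\in\g{r}$. Thus $\xi\in V_0\cap V'=0$. By Lemmas~\ref{L:reduction} and~\ref{L:split}, at each $z\in L'$ we have
\[
T_zL'=\g{l}\oplus\g{q}v,\qquad\text{where }\g{l}=\g{d}\oplus(\g{w}_0+\kappa(\g{r})).
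\]
The summands are Lagrangian in the orthogonal complex subspaces $\g{d}\oplus J\g{d}\oplus V_0$ and $\g{v}$. So the group $Q\ltimes\g{l}$ preserves $L'$ and is transitive on it, and $L'=(z_0+\g{l})\times Q\cdot v$. An element of $K_0AN$ now moves $L$ to the form (a).

Otherwise $\g{h}$ is as in Lemma~\ref{L:normal}(b), and $[\g{h},\g{h}]$ contains $\g{w}\oplus\g{z}$. As $\mu_Z$ has no zeros, $\g{z}=0$ and $\g{w}$ is isotropic. Let $W=(\g{w}\oplus J\g{w})^\perp$. By \eqref{E:muU} the first coordinate of $p$ lies in $\g{w}^\Omega=\g{w}\oplus W$. Moving $p$ by $\Exp(\g{w})$, we may assume $p=(v,\zeta_0)$ with $v\in W$.

The orbit $L_0=Q\cdot v$ is isotropic of dimension $n-1-\dim\g{w}$, so it is Lagrangian in $W$. Since $T$ preserves $W$ and commutes with $\g{q}$, its vector field is $\Omega$-orthogonal to $L_0$, hence tangent to $L_0$. Therefore
\[
L=\Exp(\g{w})\Exp(\R(B+T))\,Q\cdot p=\Exp(\g{w})\,A\,Q\cdot p .
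\]
An element of $K_0$ taking $\g{w}$ to $\R^k$ brings $L$ to the form (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vis}]
Let $\HH$ denote the quaternions. Put $\g{d}=\HH\oplus\HH$, regarded as a real vector space, and $\g{v}=\HH$, with complex structure $v\mapsto v\qi$. Let
\[
V=(\g{d}\oplus J\g{d})\oplus\g{v}\oplus\C^{n-11},\qquad\g{w}=\g{d}\oplus\C^{n-11}.
\]
Let $(a,b,\lambda)\in Sp(1)\times Sp(1)\times U(1)$ act trivially on $\C^{n-11}$, and on $\g{d}$ and $\g{v}$ by
\[
(y_1,y_2)\mapsto(ay_1\bar b,\,ay_2\bar b),\qquad v\mapsto av\lambda .
\]
Let $Q$ be the resulting subgroup of $U(V)$, and let $H$ be the group with Lie algebra $\g{h}(\g{q},\g{w},0)$.

The point $\xi=(1,\qi)$ is principal, and its stabilizer is given by $a=b\in U(1)$ with $\lambda$ arbitrary. This stabilizer acts on $\g{v}=\C\oplus\qj\C$ as the full diagonal torus, so (A1) holds. Condition (A2) holds because $\g{w}_0=V_0$. Thus $H$ acts coisotropically.

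Let $Jy+v$, with $y=(y_1,y_2)\in\g{d}$, be the component of $z$ in $\g{w}^\perp=J\g{d}\oplus\g{v}$. The functions
\[
\rho,\qquad(y_l,y_m)\ \ (1\leq l,m\leq2),\qquad|v|^2,\qquad\varphi=\bigl(\im(y_1\bar y_2),\,v\qi\bar v\bigr)
\]
are $H$-invariant. Suppose that $\sigma$ is antiholomorphic on a connected open set and preserves orbits. From $\rho\circ\sigma=\rho$ we get $\sigma^*\omega=-\omega$. So $\sigma$ is a local isometry, and it extends to an antiholomorphic isometry of $\C H^n$. By analyticity the extension preserves all the functions above.

Since $\sigma$ preserves $\rho$, it is the composition of $(z,\zeta)\mapsto(\bar z,-\bar\zeta)$ with an element of $K_0N$. It therefore induces a map $z\mapsto Sz+U$ of $V$ with $S$ antiunitary. This map preserves $|y|^2+|v|^2$, the squared distance to $\g{w}$, so $U\in\g{w}$ and $S\g{w}=\g{w}$. Consequently $S$ preserves $\g{w}^\perp$, its maximal complex subspace $\g{v}$, and $J\g{d}$.

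The induced orthogonal map of $y$ preserves the three quadratic forms $(y_l,y_m)$. So it commutes with the two projections of $\HH\oplus\HH$ and with the exchange of the summands. Hence it is $(y_1,y_2)\mapsto(gy_1,gy_2)$ for some $g\in O(4)$. Every antiunitary map of $\g{v}$ has the form $v\mapsto av\lambda\qj$, and this sends $v\qi\bar v$ to $-a(v\qi\bar v)\bar a$. The elements $v\qi\bar v$ span $\im\HH$, so the invariance of $\varphi$ gives
\begin{equation}\label{E:chiral}
\im(gy_1\,\overline{gy_2})=-a\,\im(y_1\bar y_2)\,\bar a\qquad\text{for all }y_1,y_2\in\HH .
\end{equation}

If $\det g=1$, then $gy=cy\bar e$ with $c,e\in Sp(1)$, and \eqref{E:chiral} says that $\Ad(c)=-\Ad(a)$ on $\im\HH$. This is impossible, since the determinants are $1$ and $-1$.

If $\det g=-1$, then $gy=c\bar y\bar e$, and \eqref{E:chiral} says that $\im(y_1\bar y_2)$ determines $\im(\bar y_1y_2)$. But the pairs $(1,\qi)$ and $(\qj,\qk)$ both have $y_1\bar y_2=-\qi$, whereas $\bar y_1y_2$ is $\qi$ for the first and $-\qi$ for the second. So $\sigma$ does not exist.
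\end{proof}

\end{document}
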